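\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand\imp{\multimap}
\newcommand\defn[1]{{\bf #1}}
\newcommand\vpos[3]{[#1,#2,#3]^+}
\newcommand\vneg[3]{[#1,#2,#3]^-}

\begin{document}

\title{A two-path proof of the global flow criterion\\ for linear lambda terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zeilberger (2018) showed that the diagrams of linear lambda terms can be recognized among oriented 3-valent maps by a conservation law: they are exactly the maps on which the flow relations at the vertices force a flow relation across the boundary.
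We give a simpler, self-contained proof.
The main task is to find a flow violating this law on a map which is not a term.
In place of the original induction over maps, we write such a flow down directly: it has value 0 along one path, 2 along the rest of a second, and 1 everywhere else.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A flow on a graph with values in an abelian group \cite{Tutte1954} is conserved at each vertex, and it follows by summation that it is conserved across each cut.
Motivated by the bijection between rooted 3-valent maps and linear lambda terms \cite{BGJ2013,Z2016}, Zeilberger \cite{Z2018} replaced the group by an ordered algebra of types, called an \emph{imploid}, so that a flow becomes a typing.
Conservation across the boundary can now fail.
His main theorem \cite[Theorem~3.15]{Z2018} says that it holds for all flows in symmetric imploids precisely when the map is oriented as a lambda term, and that one three-element imploid $\hat 2$ suffices as a test.

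That terms pass the test is a routine induction.
For the converse, the only earlier proof we know is the original one \cite[Lemma~3.14 and Appendix~A]{Z2018}, which builds a counterexample by induction on the number of vertices.
It distinguishes six configurations at the root vertex and treats them with seven labellings.
It also needs a strengthened induction hypothesis, covering maps with several outputs.

The proof given here starts from the vertex where the map goes wrong.
A map which is not a term has an abstraction whose variable lies outside its body, and which has an output leading to the root.
We follow the two outputs of this vertex, writing 0 along one path and 2 along the other.
Since the implication of $\hat 2$ is the residual of a multiplication, the flow relations at all other vertices are automatic, and a single inequality remains to be checked.
The construction involves no induction and no decomposition of the map.
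It also gives slightly more: the counterexample has the unit value on every input, where the original lemma allows the values 1 and 2.

Several ingredients are old.
Recognizing terms by a path condition on bound variables goes back to Wadsworth \cite{Wadsworth1971} (see \cite{CAS2019}), and versions of the condition appear in the theory of essential nets \cite{Lamarche1994,MurawskiOng2000} and in Buliga's $\lambda$-graphs \cite{Buliga2013}.
The idea of converting a bad path in a proof structure into a semantic counterexample occurs in Retor\'e's characterization of proof-nets by coherence spaces \cite{Retore1997}, and de~Groote \cite{DeGroote1999} gave another algebraic correctness criterion.
Our contribution is the explicit flow of Lemma~\ref{lemma:two-paths}.
No result from these papers or from \cite{Z2018} is assumed.

Section~\ref{sec:imploids} recalls imploids and describes $\hat 2$ by its multiplication.
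Section~\ref{sec:flows} recalls maps and flows, and derives the theorem from three short lemmas.
All proofs are given in full in Appendix~\ref{sec:proofs}.

\section{Imploids}
\label{sec:imploids}

\subsection{Preliminary definitions}

\begin{definition}[\cite{Z2018}, cf.~\cite{Street2013}]
An \defn{imploid} consists of a preordered set $P$, an element $I\in P$, and a binary operation $\imp$, antitone on the left and monotone on the right, such that
\begin{align}
b\imp c &\le (a\imp b)\imp(a\imp c), \tag{comp}\label{comp}\\
I &\le a\imp a, \tag{id}\label{id}\\
I\imp a &\le a. \tag{unit}\label{unit}
\end{align}
It is \defn{left normal} if $I\le a\imp b$ implies $a\le b$, and \defn{symmetric} if
\begin{equation}
a\imp(b\imp c)\le b\imp(a\imp c). \tag{exch}\label{exch}
\end{equation}
\end{definition}

\begin{notation}
For a list $\Gamma=(a_1,\dots,a_n)$ we put $\Gamma\imp b := a_1\imp(\cdots\imp(a_n\imp b)\cdots)$, read as $b$ when $n=0$.
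\end{notation}

\subsection{Three values and their multiplication}

Give the chain $\hat 2=\{0<1<2\}$ the truncated multiplication $a\cdot b:=\min(ab,2)$.
Thus a product is 0 if some factor is 0, otherwise 2 if some factor is 2, and otherwise 1.
This operation is associative, commutative and monotone, with unit $I:=1$.
Let $a\imp b$ be the largest $c$ with $c\cdot a\le b$, so that
\begin{equation}
c\le a\imp b \iff c\cdot a\le b. \tag{res}\label{res}
\end{equation}
Explicitly,
\[
0\imp b=2,\qquad 1\imp b=b,\qquad 2\imp 0=2\imp 1=0,\qquad 2\imp 2=2.
\]
This is the table used in \cite[\S3.5]{Z2018}.
The same algebra, multiplication included, is familiar in relevance logic as the three-element Sugihara matrix \cite{AndersonBelnap1975}.

\begin{proposition}\label{prop:three}
$\hat 2$ is a symmetric, left normal imploid.
\end{proposition}

\section{Flows and the scope of variables}
\label{sec:flows}

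\subsection{Background: maps, flows, terms}

A \defn{rooted 3-valent map} is a finite connected graph, possibly with loops and parallel edges, in which each vertex carries three cyclically ordered edge ends.
Edges may also have free ends, which are distinct points forming the \emph{boundary}, and one free end is marked as the \emph{root}.
The \emph{trivial map} is a single edge with two free ends.

An oriented map $T$ of this kind is \defn{globally well-oriented} if every vertex has at least one input and at least one output, and the root is the only free end which is the target of an edge.
We write $\partial T=[x_0;x_1,\dots,x_n]$, where $x_0$ is the edge ending at the root and $x_1,\dots,x_n$ are the \emph{inputs of $T$}, that is, the edges starting on the boundary, in their boundary order.
Our arguments apply to any such order.

\begin{notation}
A \defn{positive} vertex $\vpos xyz$ has output $x$, input $y$ and output $z$, in counterclockwise order.
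We call $x$ its \defn{parameter}, $y$ its \defn{body} and $z$ its \defn{result}.
A \defn{negative} vertex $\vneg xyz$ has input $x$, output $y$ and input $z$, in clockwise order.
We call $x$ its \defn{argument}, $y$ its \defn{result} and $z$ its \defn{function}.
\end{notation}

\begin{definition}[\cite{Z2018}]
A \defn{$P$-flow} on $T$ is a function $\phi$ from the edges of $T$ to an imploid $P$ with
\[
\phi(x)\imp\phi(y)\le\phi(z)\ \text{ at each }\vpos xyz,
\qquad
\phi(z)\le\phi(x)\imp\phi(y)\ \text{ at each }\vneg xyz.
\]
It satisfies the \defn{global flow condition} if $I\le(\phi(x_1),\dots,\phi(x_n))\imp\phi(x_0)$.
\end{definition}

\noindent
In \cite{Z2018} the imploid is also required to be left normal.
We never use this assumption, and $\hat 2$ satisfies it, so everything below holds under either convention.

A lambda term is \defn{linear} if each of its variables, free or bound, has exactly one occurrence.
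To draw its \defn{diagram}, direct its syntax tree towards the root, and attach the leaf edge of each bound variable to its binder as the parameter.
Abstractions become positive vertices, applications become negative vertices, and the free variables, listed in any order, become the inputs.

A map is \defn{topologically oriented} if it is the diagram of a linear term.
This is a restatement of the recursive definition in \cite[\S3.3]{Z2018}, which orients the trivial map towards its root and otherwise deletes the vertex at the root.
If two pieces remain, that vertex is made negative and the pieces are rooted at its function and argument.
If one piece remains, the vertex is made positive, with result $x_0$, and the piece is rooted at its body.
These three clauses are exactly the descriptions of the diagrams of $x$, $t(u)$ and $\lambda x.t$ in terms of those of their immediate subterms.

\subsection{Flows on terms are global}

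The easy half of the theorem is proved by the same induction on terms as \cite[Lemma~3.12]{Z2018}.
We include it for completeness.

\begin{lemma}\label{lemma:sound}
On the diagram of a linear term, every flow in a symmetric imploid satisfies the global flow condition.
\end{lemma}

\subsection{A variable out of scope breaks global flow}

Fix a globally well-oriented map $T$.

\begin{definition}
The \defn{path} $\pi(e)$ of an edge $e$ is the set of edges traversed by starting along $e$ and leaving every vertex we enter by its result.
We say that $e$ is \defn{live} if this walk ends at the root.
\end{definition}

\noindent
A walk which does not end at the root continues forever.
Clearly, if $f\in\pi(e)$ then $e$ is live iff $f$ is live.
At a positive vertex $\vpos xyz$, the condition $y\in\pi(x)$ expresses that the variable occurs in the body of its binder.
The next lemma is the usual read-back of a term from a graph, with the observation that this condition need only be checked at vertices with a live output.

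\begin{lemma}\label{lemma:readback}
If $y\in\pi(x)$ for every positive vertex $\vpos xyz$ with a live output, then $T$ is the diagram of a linear term.
\end{lemma}

\noindent
Any failure of this hypothesis gives a counterexample at once.

\begin{lemma}[Two paths]\label{lemma:two-paths}
Let $v=\vpos xyz$ have a live output, and suppose that $y\notin\pi(x)$.
Put $(p,q)=(z,x)$ if $z$ is live, and $(p,q)=(x,z)$ otherwise.
Then
\[
\phi(e):=
\begin{cases}
0 & \text{if } e\in\pi(p),\\
2 & \text{if } e\in\pi(q)\setminus\pi(p),\\
1 & \text{otherwise}
\end{cases}
\]
is a $\hat 2$-flow with value 0 on $x_0$ and value 1 on every input of $T$.
\end{lemma}

\noindent
Together the three lemmas yield Zeilberger's characterization.

\begin{theorem}[{\cite[Theorem~3.15]{Z2018}}]\label{thm:main}
For a globally well-oriented 3-valent map $T$, these conditions are equivalent:
\begin{enumerate}
\item $T$ is topologically oriented, that is, it is the diagram of a linear lambda term.
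\item The global flow condition holds for all $\hat 2$-flows on $T$.
\item The global flow condition holds for all $P$-flows on $T$, for all symmetric imploids $P$.
\end{enumerate}
Moreover, if they fail, then $T$ has a $\hat 2$-flow with value 1 on every input and value 0 at the root.
\end{theorem}

\begin{example}
Both choices of $(p,q)$ occur:
\begin{center}
\begin{tikzpicture}[>=stealth,vtx/.style={circle,draw,inner sep=1pt}]
\node[vtx] (l) at (0,1.3) {$+$};
\node[vtx] (a) at (0,0) {$-$};
\draw[->] (0,2.2) -- node[right] {$y:1$} (l);
\draw[->] (l) to[bend right=60] node[left] {$z:0$} (a);
\draw[->] (l) to[bend left=60] node[right] {$x:2$} (a);
\draw[->] (a) -- node[right] {$x_0:0$} (0,-0.9);
\node[vtx] (m) at (5.5,0.3) {$+$};
\draw[->] (m) .. controls (4.3,1.7) and (6.7,1.7) .. node[above] {$z=y:2$} (m);
\draw[->] (m) -- node[right] {$x=x_0:0$} (5.5,-0.9);
\end{tikzpicture}
\end{center}
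On the left, an abstraction is applied to its own variable.
Its result is live, and the two paths merge at the application.
On the right is the diagram of $\lambda x.x$ with its loop reversed.
Now the parameter leads to the root, and the result runs around the loop forever.
\end{example}

{\small
\begin{thebibliography}{99}

\bibitem{AndersonBelnap1975}
A.~R. Anderson and N.~D. Belnap.
\newblock {\em Entailment: The Logic of Relevance and Necessity}, volume~I.
\newblock Princeton University Press, 1975.

\bibitem{BGJ2013}
O.~Bodini, D.~Gardy, and A.~Jacquot.
\newblock Asymptotics and random sampling for {BCI} and {BCK} lambda terms.
\newblock {\em Theoretical Computer Science}, 502:227--238, 2013.

\bibitem{Buliga2013}
M.~Buliga.
\newblock Graphic lambda calculus.
\newblock {\em Complex Systems}, 22(4):311--360, 2013.

\bibitem{CAS2019}
A.~Condoluci, B.~Accattoli, and C.~Sacerdoti~Coen.
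\newblock Sharing equality is linear.
\newblock arXiv:1907.06101, 2019.

\bibitem{DeGroote1999}
P.~de~Groote.
\newblock An algebraic correctness criterion for intuitionistic multiplicative proof-nets.
\newblock {\em Theoretical Computer Science}, 224(1--2):115--134, 1999.

\bibitem{Lamarche1994}
F.~Lamarche.
\newblock Proof nets for intuitionistic linear logic I: Essential nets.
\newblock Technical report, Imperial College, 1994.

\bibitem{MurawskiOng2000}
A.~S. Murawski and C.-H.~L. Ong.
\newblock Dominator trees and fast verification of proof nets.
\newblock In {\em Logic in Computer Science (LICS 2000)}, 2000.

\bibitem{Retore1997}
C.~Retor\'e.
\newblock A semantic characterisation of the correctness of a proof net.
\newblock {\em Mathematical Structures in Computer Science}, 7(5):445--452, 1997.

\bibitem{Street2013}
R.~Street.
\newblock Skew-closed categories.
\newblock {\em J. Pure Applied Algebra}, 217(6):973--988, 2013.

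\bibitem{Tutte1954}
W.~T. Tutte.
\newblock A contribution to the theory of chromatic polynomials.
\newblock {\em Can. J. Math.}, 6:80--91, 1954.

\bibitem{Wadsworth1971}
C.~P. Wadsworth.
\newblock {\em Semantics and Pragmatics of the Lambda-Calculus}.
\newblock PhD thesis, University of Oxford, 1971.

\bibitem{Z2016}
N.~Zeilberger.
\newblock Linear lambda terms as invariants of rooted trivalent maps.
\newblock {\em J. Functional Programming}, 26, 2016.

\bibitem{Z2018}
N.~Zeilberger.
\newblock A theory of linear typings as flows on 3-valent graphs.
\newblock In {\em Logic in Computer Science (LICS 2018)}, pages 919--928, 2018.
\newblock Numbering follows the version with appendices, arXiv:1804.10540.

\end{thebibliography}
}

\appendix

\section{Proofs of results}
\label{sec:proofs}

\section*{Section 2}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
We use \eqref{res} throughout.
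The variance of $\imp$ follows from monotonicity of the product.
We have $(a\imp b)\cdot a\le b$, hence $(b\imp c)\cdot(a\imp b)\cdot a\le c$, which gives \eqref{comp}.
The equivalence $1\le a\imp b\iff a\le b$ gives \eqref{id} and left normality, and $1\imp a=a$ gives \eqref{unit}.
Both sides of \eqref{exch} equal $(a\cdot b)\imp c$.
\end{proof}

\section*{Section 3}

\begin{proof}[Proof of Lemma~\ref{lemma:sound}]
By \eqref{exch} and monotonicity, the global flow condition does not depend on the order of the inputs.
A flow $\phi$ restricts to the diagram of each subterm, so we may argue by induction on the term.
For a variable the condition is \eqref{id}.

For an abstraction with root vertex $\vpos xyz$, list $x$ last among the inputs of the body, and let $\Gamma$ list the values of the others.
Then $I\le\Gamma\imp(\phi(x)\imp\phi(y))\le\Gamma\imp\phi(z)$.

For an application with root vertex $\vneg xyz$, put $(a,b,c)=(\phi(x),\phi(y),\phi(z))$.
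We have $I\le\Gamma\imp c$ and $I\le\Delta\imp a$, where $\Gamma$ and $\Delta$ list the input values of the two subterms.
Using \eqref{comp} once for each entry of $\Delta$, and finally \eqref{unit}, we get
\[
c\ \le\ a\imp b\ \le\ (\Delta\imp a)\imp(\Delta\imp b)\ \le\ I\imp(\Delta\imp b)\ \le\ \Delta\imp b .
\]
Hence $I\le\Gamma\imp c\le\Gamma\imp(\Delta\imp b)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:readback}]
An input of a vertex is live iff its result is, and the same holds for the parameter of $\vpos xyz$ when $y\in\pi(x)$.
So by hypothesis, if one edge at a vertex is live then all are.
Since $x_0$ is live and $T$ is connected, every edge is live.

Detach each parameter from its source.
Every vertex now has a single output, and following outputs always leads to the root, so we obtain a tree.
Read it as a syntax tree, with the negative vertices as applications, each $\vpos xyz$ as $\lambda x$, and the leaf edges (the parameters and the inputs of $T$) as distinct variables.
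The condition $y\in\pi(x)$ places the leaf $x$ in the body of $\lambda x$.
The term is therefore linear, and its diagram, formed by reattaching the parameters, is $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:two-paths}]
Since $p$ is live, $\phi(x_0)=0$.
All edges of a path after the first are results, so the inputs of $T$ and the parameters other than $x$ have value 1.

Let $w\ne v$ be a vertex.
Neither path starts at an output of $w$, so each contains the result of $w$ iff it contains an input of $w$.
Hence \emph{the value of the result is the product of the values of the inputs}.
The flow relation at $w$ thus has the form $c\le a\imp(c\cdot a)$ if $w$ is negative, and $1\imp b\le b$ if $w$ is positive.
Both hold by \eqref{res}.

It remains to check $\phi(x)\imp\phi(y)\le\phi(z)$ at $v$.
If $z$ is live, then $\phi(x)=2$ because the parameter $x$ is not on $\pi(z)$, and $\phi(y)\le1$ because $y\notin\pi(x)$; so the left side is 0.
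If $z$ is not live, then it is not on the path of the live edge $x$; so the right side is 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lemma:sound} gives $(1)\Rightarrow(3)$, and Proposition~\ref{prop:three} gives $(3)\Rightarrow(2)$.
If (1) fails, then by Lemma~\ref{lemma:readback} there is a vertex to which Lemma~\ref{lemma:two-paths} applies.
The resulting flow has the stated boundary values, and it refutes (2) because $(1,\dots,1)\imp0=0<1=I$.
\end{proof}

\end{document}
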